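\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{The Absolute Minimum of the Free Energy of a Single Flavor Color Superconductor with Arbitrary Angular Momentum Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weak coupling free energy of a single flavor color superconductor is minimized over all homogeneous color antitriplet gap matrices, with no restriction on the partial waves, the helicities or the behavior under time reversal. For any quark mass below the chemical potential and any temperature below $T_c$, the minimum is proved to be a color-spin-locked (CSL) state. This establishes a conjecture of Feng, Hou and Ren and extends it beyond the ultra-relativistic limit. For massless quarks the transverse CSL state, usually taken as the weak coupling ground state, is the minimum only above $T_2\simeq e^{-7/2}T_c$. Below $T_2$ a longitudinal condensate appears and all quasiparticles are gapped. Two-sided analytic bounds are also obtained for the non-spherical state with azimuthal quantum number one.
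\end{abstract}

\maketitle

\section{Introduction}

Cold quark matter of sufficiently high density is a color superconductor (CSC) \cite{review}. At the densities of a compact star, the strange quark mass and charge neutrality separate the Fermi surfaces of different flavors, and pairing within one flavor becomes competitive. In the attractive color antitriplet channel such a pair must carry angular momentum $J\ge1$, which leaves many possible order parameters.

Sch\"afer \cite{Schafer} and Schmitt \cite{Schmitt} compared several $J=1$ states of massless quarks in weak coupling. The comparison in \cite{Schmitt} covers the polar, planar, A and color-spin-locked (CSL) phases, each with longitudinal (equal helicity) pairing, transverse (opposite helicity) pairing, or one fixed mixture of the two. The transverse CSL state has the lowest free energy among them. It leaves one third of the quasiparticles ungapped, and the topology of these modes has been studied recently \cite{SY}. The same four phases were compared for massive quarks with a contact interaction in \cite{WHR}. A general $J=1$ order parameter was treated in Ginzburg-Landau theory, which applies near $T_c$ \cite{Brauner}.

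Feng, Hou and Ren observed that a non-spherical gap cannot be confined to $J=1$, since the forward singularity of one-gluon exchange brings in higher partial waves at the same order in the coupling $g$. They solved the gap equation numerically for axially symmetric states in which two colors pair \cite{FHR1,FHR2,FHR3}, and found small gains in condensation energy. In \cite{FHR3} they conjectured that, in the ultra-relativistic limit, mixing never allows a non-spherical state to compete with CSL, and asked for a proof.

A second question concerns the CSL state itself. Marhauser, Nickel, Buballa and Wambach \cite{MNBW} imposed CSL symmetry on a truncated Dyson-Schwinger equation at moderate density and $T=0$. Their numerical solution breaks chiral symmetry and is fully gapped even for massless quarks, which they noted as a difference from weak coupling.

In this paper we answer both questions for the weak coupling free energy to the subleading order, the setting of \cite{Schmitt,FHR1,FHR2,FHR3}. We prove that for every quark mass $m<\mu$ and every $T<T_c$ its absolute minimum is the CSL gap matrix
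\begin{equation}
\Delta_{ij}=\epsilon_{ijk}\Big[\alpha\,\hat p_k\,\bm\sigma\cdot\hat p+\frac{b}{\sqrt2}\,(\sigma_k-\hat p_k\,\bm\sigma\cdot\hat p)\Big],
\qquad 0\le\alpha<\frac b{\sqrt2},
\label{csl}
\end{equation}
and that the minimum is unique up to color rotations and constant phases. Here $i,j$ are colors and $\hat p$ is the direction of the relative momentum. The longitudinal amplitude $\alpha$ is nonzero at $T=0$ even for $m=0$, so the effect seen in \cite{MNBW} persists as $g\to0$.

For $p$-wave pairing without color, the optimality of the isotropic state goes back to Balian and Werthamer \cite{BW}. There all quasiparticle gaps can be made equal. This is impossible with three colors, and the main step below is a sharp inequality for the determinant of the $6\times6$ problem. We derive the free energy in Sec.~II, prove the inequality in Sec.~III and locate the minimum in Sec.~IV. Section~V treats massless quarks explicitly, including the state examined in \cite{FHR3}.

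\section{The free energy of a general pairing}

We consider a homogeneous state in zero magnetic field, with a gap even in the Matsubara energy $\nu$, and let $g\to0$ at fixed
\begin{equation}
r=m/\mu<1,\qquad v=k_F/\mu=\sqrt{1-r^2}.
\end{equation}
This section extends the weak coupling reduction of \cite{FHR1,FHR2,FHR3} to a matrix gap, a nonzero mass and a nonzero temperature. The minimization in Secs.~III and IV involves no further approximation.

Write the pair amplitude at the Fermi surface as $\Phi(\nu,\hat p)\,i\sigma_2$, where $\Phi$ is a $6\times6$ matrix in color and rest frame spin. The vertices $\bar u(p)\gamma^\mu u(p')/2\mu$ are
\begin{equation}
j_0=\tfrac12\big[1+r+(1-r)\,\bm\sigma\cdot\hat p\;\bm\sigma\cdot\hat p'\big],\qquad
\bm j=\tfrac v2\big(\bm\sigma\cdot\hat p\;\bm\sigma+\bm\sigma\;\bm\sigma\cdot\hat p'\big).
\end{equation}
After integration over the magnitude of the momentum, the gap equation is
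\begin{equation}
\Phi(\nu,\hat p)=\frac{g^2\mu k_F}{6\pi^2}\,2\pi T\sum_{\nu'}\int\frac{d^2\hat p'}{4\pi}
\Big[D_l\,j_0\,\chi(\nu',\hat p')\,\tilde j_0+D_t\sum_i j_i\,\chi(\nu',\hat p')\,\tilde j_i\Big].
\label{gap}
\end{equation}
Here $\chi={\cal P}[\Phi(\nu^2+\Phi^\dagger\Phi)^{-1/2}]$, ${\cal P}$ projects on the color antitriplet, and $D_{l,t}$ are the hard-dense-loop gluon propagators. The tilde denotes the adjugate of a $2\times2$ matrix, $\tilde X=\tr X-X$. The wave function renormalization only rescales the overall gap \cite{BLR,FHR1} and is omitted.

Let $x=\hat p\cdot\hat p'=\cos\Theta$, and let $\hat y$ and $\hat w$ be the unit vectors along $\hat p'\times\hat p$ and $\hat p+\hat p'$. With $R=\exp(-i\Theta\,\bm\sigma\cdot\hat y/2)$ we have
\begin{equation}
j_0=R\Big(\cos\frac\Theta2+ir\sin\frac\Theta2\,\bm\sigma\cdot\hat y\Big),\qquad
\bm j=v\,\hat w\,R+iv\,\hat y\,\sin\frac\Theta2\,\bm\sigma\cdot\hat w .
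\end{equation}
Away from the forward direction $D_l=D_t=1/[2k_F^2(1-x)]$, so the vertices enter through the map ${\cal A}\phi=j_0\phi\tilde j_0+\sum_ij_i\phi\tilde j_i$. On $\phi=\eta+\bm d\cdot\bm\sigma$ it acts as $\eta\to(1+v^2)\eta$ and
\begin{equation}
\bm d\to A_p\,\hat p\,(\hat p'\cdot\bm d)+A_u\,\hat u\,(\hat u'\cdot\bm d)+A_y\,\hat y\,(\hat y\cdot\bm d)
+r\sin\Theta\,\big[\hat p\,(\hat u'\cdot\bm d)-\hat u\,(\hat p'\cdot\bm d)\big],
\label{amp}
\end{equation}
where $\hat u=\hat y\times\hat p$, $\hat u'=\hat y\times\hat p'$ and
\begin{equation}
A_p=1+v^2-r^2(1-x),\qquad A_u=1+v^2-(1-x),\qquad A_y=1+v^2-v^2(1-x).
\end{equation}

We separate the forward singularity in (\ref{gap}) and use Son's replacement of $|\nu\pm\nu'|$ by $\nu_>=\max(\nu,\nu')$ in the resulting logarithm \cite{Son}. This gives
\begin{equation}
\Phi(\nu)=\bar g^2\,2\pi T\sum_{0<\nu'<\omega_0}\Big(\ln\frac{\omega_c}{\nu_>}-K\Big)\chi(\nu'),\qquad
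(K\phi)(\hat p)=\frac3{v^2}\int\frac{d^2\hat p'}{4\pi}\,\frac{(1+v^2)\phi(\hat p)-{\cal A}\phi(\hat p')}{1-x},
\label{gap2}
\end{equation}
with $\bar g^2=vg^2/(18\pi^2)$ and a cutoff $\omega_0\sim g\mu$. The scale $\omega_c$ is common to all channels. We define $\Delta_0$ by $\bar g\ln(2\omega_c/\Delta_0)=\pi/2$ and measure gaps, frequencies and temperatures in units of $\Delta_0$.

Choose $\Lambda\sim1/g$. For $\nu<\Lambda$ the gap function equals a constant $\Delta(\hat p)$ to the required accuracy. In terms of $\xi=\ln(\omega_c/\nu)$, Eq.~(\ref{gap2}) gives the slope
\begin{equation}
\frac{d\Phi}{d\xi}\Big|_{\nu=\Lambda}=\bar g^2\,{\cal P}\big[\Delta\ln2\Lambda-\Delta\,h'(\Delta^\dagger\Delta)\big],\qquad
h'(\lambda)\equiv\lim_{\Lambda\to\infty}\Big[\ln2\Lambda-\sum_{0<\nu<\Lambda}\frac{2\pi T}{\sqrt{\nu^2+\lambda}}\Big].
\label{hprime}
\end{equation}
For $\nu>\Lambda$ the equation is linear, $d^2\Phi/d\xi^2+\bar g^2\Phi=0$. Continuing its solution to $\xi_0=\ln(\omega_c/\omega_0)$, we find there, to first order in $\bar g$,
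\begin{equation}
\Phi=\bar g\big\{\xi_0\Delta+{\cal P}[\Delta h'(\Delta^\dagger\Delta)]\big\},\qquad d\Phi/d\xi=\bar g\Delta .
\end{equation}
At $\xi_0$, Eq.~(\ref{gap2}) requires $\Phi=(\xi_0-K)\,d\Phi/d\xi$. Hence
\begin{equation}
{\cal P}\big[\Delta\,h'(\Delta^\dagger\Delta)\big]+K\Delta=0 .
\label{gap3}
\end{equation}
For a color sextet component, $\bar g^2$ is replaced by $-\bar g^2/2$. The solution above $\Lambda$ is then hyperbolic, and the same matching makes this component $O(\bar g\Delta)$, beyond our order.

The modes above $\Lambda$ enter the free energy quadratically, so eliminating them only adds a term quadratic in $\Delta$ to the free energy of the quasiparticles. That term is fixed by (\ref{gap3}). With $h(0)=0$ and $\langle\cdots\rangle$ the average over $\hat p$, the condensation energy density is
\begin{equation}
F=\frac{\mu k_F\Delta_0^2}{2\pi^2}\,{\cal F}[\Delta],\qquad
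{\cal F}[\Delta]=\frac12\big\langle\tr\,h(\Delta^\dagger\Delta)+\tr\,\Delta^\dagger K\Delta\big\rangle .
\label{F}
\end{equation}
At $T=0$ one has $h(\lambda)=\frac12\lambda(\ln\lambda-1)$, and for massless two-color longitudinal pairing (\ref{F}) is the functional of \cite{FHR1,FHR3}, with the same normalization. At $T>0$ one has $h'(0)=\ln(T/T_0)$, where $T_0=e^\gamma/\pi$. In both cases (\ref{hprime}) implies
\begin{equation}
h(\lambda)=h'(1)\,\lambda+\int d\omega(t)\Big[\frac{\lambda}{1+t}-\ln\Big(1+\frac\lambda t\Big)\Big].
\label{rep}
\end{equation}
The positive measure $d\omega$ stands for $2T\sum_{\nu>0}\int_{-\infty}^\infty d\epsilon$ with $t=\nu^2+\epsilon^2$, and becomes $dt/2$ at $T=0$.

The most general antitriplet gap is
\begin{equation}
\Delta_{ij}=\epsilon_{ijk}\phi_k,\qquad \phi_k=\eta_k(\hat p)+\bm d_k(\hat p)\cdot\bm\sigma ,
\label{general}
\end{equation}
with complex square integrable $\eta_k$ and $\bm d_k$. The Pauli principle requires $\eta_k$ to be odd and $\bm d_k$ to be even in $\hat p$. We define the longitudinal and transverse weights
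\begin{equation}
l=\sum_k\big(|\eta_k|^2+|\hat p\cdot\bm d_k|^2\big),\qquad \tau=\sum_k|\hat p\times\bm d_k|^2,\qquad S=l+\tau=\tfrac14\tr\,\Delta^\dagger\Delta .
\end{equation}
Put $n=J(J+1)$ and $H_J=\sum_{j=1}^J1/j$. The allowed partial waves are $\eta=Y_{JM}$, $\bm d=\hat pY_{JM}$ and $\bm d=\nabla Y_{JM}/\sqrt n$ for odd $J$, and $\bm d=\hat p\times\nabla Y_{JM}/\sqrt n$ for even $J\ge2$.

By rotation and parity invariance, the matrix elements of $K$ can be read off with $\hat p$ at the north pole. We use $Y=P_J(\cos\theta)$ when the outgoing wave is $\eta$ or radial, and $Y=\sin\theta\,P_J'(\cos\theta)\cos\varphi$ when it is tangential. The azimuthal averages of ${\cal A}\phi$, divided by the outgoing wave at the pole, are then
\begin{equation}
(1+v^2)P_J,\qquad A_pP_J,\qquad \frac{A_u(nP_J-xP_J')+A_yP_J'}{n},\qquad \frac{A_y(nP_J-xP_J')+A_uP_J'}{n}
\end{equation}
for the four diagonal elements, and $r(1-x^2)P_J'/\sqrt n$ for the element from $\nabla Y/\sqrt n$ to $\hat pY$. For $J\ge1$,
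\begin{equation}
\int_{-1}^1dx\,\frac{1-P_J}{1-x}=2H_J,\qquad\int_{-1}^1dx\,P_J=0,\qquad\int_{-1}^1dx\,(1+x)P_J'=2 .
\end{equation}
It follows that $K=(3/v^2)[(1+v^2)H_J-\kappa_J]$, with
\begin{equation}
\kappa_J=0\ \ \hbox{on }\eta,\qquad
\kappa_J=\begin{pmatrix}0&r/\sqrt n\\ r/\sqrt n&1/n\end{pmatrix}\ \hbox{on }\Big(\hat pY,\frac{\nabla Y}{\sqrt n}\Big),\qquad
\kappa_J=\frac{v^2}n\ \ \hbox{on }\hat p\times\nabla Y .
\label{K}
\end{equation}
For $m=0$ and $J=1$ the eigenvalues of $K$ are $6$ and $9/2$, the known longitudinal and transverse exponents \cite{BLR,Schafer,Schmitt}. For $v\to0$ the eigenvalues of $v^2K/3$ in the $2\times2$ block tend to $H_{J\pm1}$, as they must for a spin independent force.

\section{The upper bound on the quasiparticle determinant}

According to (\ref{rep}), a lower bound on ${\cal F}$ calls for an upper bound on $\det(t+\Delta^\dagger\Delta)$ for all $t>0$. In this section $\hat p$ is fixed, and $\phi_1,\phi_2,\phi_3$ are arbitrary complex $2\times2$ matrices. We write $(X,Y)=\tr X^\dagger Y$, $\|X\|^2=(X,X)$ and
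\begin{equation}
\rho=\sum_k\phi_k\phi_k^\dagger,\qquad\rho'=\sum_k\phi_k^\dagger\phi_k,\qquad\Gamma_{jk}=(\phi_j,\phi_k).
\end{equation}
Each of these matrices has trace $2S$. Define a $2\times2$ matrix $N$ by $(N,X)=\det(\phi_1,\phi_2,\phi_3,X)$, where each argument is regarded as a column of four entries. Then $N$ is orthogonal to every $\phi_k$, and $\|N\|^2=\det\Gamma$. We first prove the identity
\begin{equation}
\det(t+\Delta^\dagger\Delta)=t^2\det(t+\rho)\det(t+\rho')+t\,\big(N,(t+\rho)N(t+\rho')\big)+|\det N|^2 .
\label{id}
\end{equation}
Denote the left side minus the first term on the right by $\sum_{j=1}^6R_j\,t^{6-j}$.

{\it The coefficients $R_1,\dots,R_4$.} We use the two fundamental theorems of invariant theory \cite{Weyl} in the following form.
\begin{itemize}
\item[(i)] A $U(3)$ invariant polynomial in several vectors of $\mathbb C^3$ and their conjugates is a polynomial in their Hermitian scalar products.
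\item[(ii)] A polynomial in the entries of a complex matrix that vanishes whenever the rank is at most two lies in the ideal generated by the $3\times3$ minors.
\end{itemize}
A unitary mixing of the $\phi_k$ leaves $\rho$, $\rho'$ and the singular values of $\Delta$ unchanged. By (i), $R_j$ is a homogeneous polynomial of degree $j$ in the $4\times4$ matrix $G=\sum_k\phi_k(\phi_k,\cdot\,)$, which acts on $2\times2$ matrices.

If $G$ has rank at most two, such a mixing makes $\phi_3=0$. Then $\Delta$ only connects the third color with the other two. The eigenvalues of $\Delta^\dagger\Delta$ are those of $\rho$, those of $\rho'$ and two zeros, so every $R_j$ vanishes. In a polynomial identity, $\phi_{1,2}$ and their conjugates may be varied independently. Therefore $R_j$ vanishes on all complex matrices of rank at most two, and (ii) applies. The $3\times3$ minors of $G$ form its adjugate, which is $N(N,\cdot\,)$. Thus
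\begin{equation}
R_1=R_2=0,\qquad R_3=(N,{\cal L}_0N),\qquad R_4=(N,{\cal L}_1(G)N),
\end{equation}
where the operator ${\cal L}_0$ is constant and ${\cal L}_1$ is linear in $G$.

The $R_j$ are also invariant under $\phi_k\to U\phi_kV$ with $U,V\in SU(2)$. By averaging over this group we may take ${\cal L}_0$ and ${\cal L}_1$ covariant. The $4\times4$ matrices split into four inequivalent representations, of dimensions $1,3,3,9$. Schur's lemma and $GN=0$ then give
\begin{equation}
R_3=a\|N\|^2,\qquad R_4=a_0S\|N\|^2+a_1(N,\rho N)+a_2(N,N\rho')
\label{R34}
\end{equation}
with numerical constants $a,a_0,a_1,a_2$. To fix them, take the real matrices
\begin{equation}
\phi_1=\begin{pmatrix}0&z_1\\0&0\end{pmatrix},\qquad\phi_2=\begin{pmatrix}0&0\\z_2&0\end{pmatrix},\qquad\phi_3=\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix}.
\label{example}
\end{equation}
For these, $\rho={\rm diag}(x_1^2+z_1^2,\,x_2^2+z_2^2)$, $\rho'={\rm diag}(x_1^2+z_2^2,\,x_2^2+z_1^2)$ and $N=\pm z_1z_2\,{\rm diag}(x_2,-x_1)$. Up to signs and permutations of rows and columns, $\Delta$ consists of the blocks $x_1$, $x_2$, $\left(\begin{smallmatrix}x_1&z_1\\z_2&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}x_2&z_2\\z_1&0\end{smallmatrix}\right)$. Consequently
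\begin{eqnarray}
\det(t+\Delta^\dagger\Delta)&=&\prod_{i=1,2}(t+x_i^2)\big[(t+z_1^2)(t+z_2^2)+tx_i^2\big]\nonumber\\
&=&\prod_{i=1,2}\big[t(t+x_i^2+z_1^2)(t+x_i^2+z_2^2)+z_1^2z_2^2x_i^2\big],
\label{exdet}
\end{eqnarray}
which agrees with (\ref{id}). The three terms of $R_4$ in (\ref{R34}) are linearly independent on this family. Hence $a=a_1=a_2=1$ and $a_0=0$.

{\it The coefficients $R_5$ and $R_6$.} By continuity we may assume $\det N\ne0$. Choose $L$ with $\det L=1$ and $L^{-1}\propto N^\dagger$. Each $L^{-1}\phi_k$ is traceless, so $\phi_k=\sum_jC_{kj}L\sigma_j$ with an invertible matrix $C$. The definition of $N$ gives $N^\dagger=2(\det C)L^{-1}$ up to a phase. Moreover,
\begin{equation}
\Delta=\det C\;\big((C^{-1})^T\otimes L\big)\,\Sigma\,\big(C^{-1}\otimes1\big),\qquad\Sigma_{ij}=\epsilon_{ijk}\sigma_k .
\end{equation}
Equation (\ref{exdet}) with $x_i^2=1$ and $z_i^2=2$ gives $|\det\Sigma|=4$. Therefore $|\det\Delta|=4|\det C|^2=|\det N|$, and $R_6=|\det N|^2$.

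The relation $\epsilon_{ijl}\sigma_l\sigma_k\sigma_j=2i\delta_{ik}$ shows that $(\Sigma^{-1})_{jk}=\sigma_k\sigma_j/2i$. It follows that $(\Delta^{-1})_{jk}=\tilde\phi_kL\tilde\phi_j/(2i\det C)$. The adjugate reverses products and preserves the norm, so
\begin{equation}
R_5=|\det\Delta|^2\sum_{jk}\|(\Delta^{-1})_{jk}\|^2=\sum_{jk}\|\phi_jN^\dagger\phi_k\|^2=(N,\rho N\rho').
\end{equation}
This completes the proof of (\ref{id}).

We now bound the three terms of (\ref{id}). The inequality between the arithmetic and geometric means gives
\begin{equation}
\det(t+\rho)\det(t+\rho')\le(t+S)^4,\qquad|\det N|\le\tfrac12\det\Gamma ,
\label{amgm}
\end{equation}
and the first of these is an equality only if $\rho=\rho'=S$. For the middle term we use
\begin{equation}
\phi\phi^\dagger X+X\phi^\dagger\phi=\|\phi\|^2X+\phi\,(\phi,X)-\phi^c(\phi^c,X),\qquad\phi^c=\tilde\phi^\dagger ,
\end{equation}
a form of the spin flip of two qubits \cite{Wootters}. It is immediate for a nonnegative diagonal $\phi$, and follows in general from the singular value decomposition. Summing over $k$, we get $\rho N+N\rho'=(2S-G^c)N$, where $G^c=\sum_k\phi_k^c(\phi_k^c,\cdot\,)$ satisfies $0\le G^c\le2S$. Left multiplication by $\rho$ and right multiplication by $\rho'$ are commuting Hermitian operators. Hence
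\begin{equation}
\big(N,(t+\rho)N(t+\rho')\big)\le\big\|tN+\tfrac12(\rho N+N\rho')\big\|^2=\big\|(t+S-\tfrac12G^c)N\big\|^2\le(t+S)^2\det\Gamma .
\end{equation}
The three bounds add up to a perfect square,
\begin{equation}
\det(t+\Delta^\dagger\Delta)\le\big[t(t+S)^2+\tfrac12\det\Gamma\big]^2 .
\label{ineq}
\end{equation}

It remains to bound $\det\Gamma$ in terms of $l$ and $\tau$. We have $\Gamma=\Gamma_L+\Gamma_T$, where the longitudinal and transverse parts are nonnegative and have traces $2l$ and $2\tau$. There are only two transverse directions, so $\Gamma_T$ has a null vector. The smallest eigenvalue $2y$ of $\Gamma$ therefore obeys $y\le\min(l,S/3)$. Also $\frac12\det\Gamma\le y(S-y)^2$, which increases with $y$ up to $y=S/3$. Thus
\begin{equation}
\tfrac12\det\Gamma\le D(l,\tau)\equiv\begin{cases}l\tau^2,&l\le\tau/2,\\ 4S^3/27,&l\ge\tau/2.\end{cases}
\label{D}
\end{equation}
For $0<l<\tau/2$, equality requires $y=l$, so that $\Gamma_L$ is supported on a null vector of $\Gamma_T$.

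The CSL state (\ref{csl}) saturates both (\ref{ineq}) and (\ref{D}). Indeed, a joint rotation of color and spin brings it to $\phi_k=(b\sigma_1/\sqrt2,\;b\sigma_2/\sqrt2,\;\alpha\sigma_3)$. This has $l=\alpha^2$, $\tau=b^2$, $\rho=\rho'=S$, $N\propto1$ and $\det\Gamma=2l\tau^2$. The factorization
\begin{equation}
t(t+S)^2+l\tau^2=(t+l)\,P,\qquad P=(t+\tau)^2+tl,
\label{factor}
\end{equation}
reproduces its known gaps \cite{Schmitt,MNBW}, each twofold degenerate:
\begin{equation}
\alpha\qquad\hbox{and}\qquad\delta_\pm=\sqrt{b^2+\alpha^2/4}\pm\alpha/2 .
\end{equation}

\section{The minimum of the free energy}

Let $u_t(l,\tau)=\ln[t(t+S)^2+D(l,\tau)]$. Equations (\ref{rep}), (\ref{ineq}) and (\ref{D}) give, at every $\hat p$,
\begin{equation}
\tfrac12\tr\,h(\Delta^\dagger\Delta)\ge{\cal U}(l,\tau)\equiv2h'(1)S+\int d\omega(t)\Big[\frac{2S}{1+t}+3\ln t-u_t(l,\tau)\Big].
\label{U}
\end{equation}
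To average this over $\hat p$ we show that ${\cal U}$ is convex. For $l\le\tau/2$ and $\tau>0$, Eq.~(\ref{factor}) yields
\begin{equation}
\partial_l^2u_t=-\frac1{(t+l)^2}-\frac{t^2}{P^2},\qquad\partial_l\partial_\tau u_t=-\frac{2t(t+\tau)}{P^2},\qquad\partial_\tau^2u_t=-\frac{2[(t+\tau)^2-tl]}{P^2}.
\end{equation}
The determinant of this Hessian is
\begin{equation}
\frac{2\,[(t+\tau)^4-t^2l^2-t^2(t+l)^2]}{(t+l)^2P^3},
\end{equation}
which is positive because $4t^3\tau+6t^2\tau^2>2t^3l+2t^2l^2$. So $u_t$ is strictly concave in this region. For $l\ge\tau/2$ it equals $2\ln(t+S/3)+\ln(t+4S/3)$, which is concave. The gradient is continuous across $l=\tau/2$, since $y(S-y)^2$ is stationary at $y=S/3$. Therefore ${\cal U}$ is convex for all $l,\tau\ge0$, and strictly convex for $l<\tau/2$. With $\bar l=\langle l\rangle$ and $\bar\tau=\langle\tau\rangle$, Jensen's inequality gives
\begin{equation}
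\langle{\cal U}(l,\tau)\rangle\ge{\cal U}(\bar l,\bar\tau).
\label{jensen}
\end{equation}

Next consider the quadratic term of (\ref{F}). Let $W$ be the part of $\bar l+\bar\tau$ carried by the partial waves with $J\ge2$. In (\ref{K}) we have $H_1=1$, $H_J\ge3/2$ for $J\ge2$, and $v^2/n\le1/n\le1/2$. Applying the Cauchy-Schwarz inequality to the off-diagonal terms, we obtain
\begin{equation}
\tfrac12\langle\tr\,\Delta^\dagger K\Delta\rangle\ge Q(\bar l,\bar\tau)+6W,\qquad
Q(l,\tau)=\frac6{v^2}\Big[(1+v^2)(l+\tau)-\frac\tau2-r\sqrt{2l\tau}\Big].
\label{Q}
\end{equation}
The state (\ref{csl}) saturates this bound as well.

The function $E={\cal U}+Q$ is convex. It tends to infinity with $S$, because $h$ grows faster than linearly. For $l\le\tau/2$ it is the free energy of the CSL state,
\begin{equation}
E(\alpha^2,b^2)=h(\alpha^2)+h(\delta_+^2)+h(\delta_-^2)+Q(\alpha^2,b^2).
\label{E}
\end{equation}
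Along a line of fixed $S>0$ and for $l\ge S/3$, we have $d{\cal U}/dl=0$ and $dQ/dl\ge3(1-r)/v^2>0$. A nonzero minimum of $E$ thus lies in the region $l<\tau/2$, and strict convexity there makes the minimum unique. Combining (\ref{U}), (\ref{jensen}) and (\ref{Q}), we arrive at the main result: {\it for every gap matrix (\ref{general}), every $m<\mu$ and every $T\ge0$,}
\begin{equation}
{\cal F}[\Delta]\ \ge\ {\cal F}_{\rm CSL}+6W,\qquad{\cal F}_{\rm CSL}=\min_{0\le\alpha\le b/\sqrt2}E(\alpha^2,b^2),
\label{main}
\end{equation}
{\it and ${\cal F}_{\rm CSL}$ is attained by the state (\ref{csl}).}

Near the origin $E=2S\ln(T/T_0)+Q+O(S^2)$. By convexity, the minimum is nonzero exactly when $T$ is below
\begin{equation}
T_c=T_0\exp\Big\{-\frac3{v^2}\Big[1+v^2-\frac{1+\sqrt{1+8r^2}}4\Big]\Big\}.
\end{equation}
For $m>0$ and $\tau>0$ we have $\partial_lQ\to-\infty$ as $l\to0$. Hence $\alpha>0$ for massive quarks, and the spectrum is fully gapped at all $T<T_c$.

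Finally we determine the cases of equality. Suppose that $T<T_c$ and ${\cal F}[\Delta]={\cal F}_{\rm CSL}$. Then $W=0$, and strict convexity in (\ref{jensen}) makes $l=\alpha^2$ and $\tau=b^2$ independent of $\hat p$. Quantize the spin along $\hat p$, and let $e_\pm$ be the unit circular polarization vectors. Since only $J=1$ is present,
\begin{equation}
\phi_k=\begin{pmatrix}(c^+\hat p)_k&b\,(c\,e_-)_k\\ b\,(c\,e_+)_k&-(c^-\hat p)_k\end{pmatrix}
\end{equation}
with constant $3\times3$ matrices $c$ and $c^\pm$.

Equality in (\ref{amgm}) requires $\rho=\rho'=S$, which gives $|c\,e_\pm|=1$ and $|c^\pm\hat p|=\alpha$ for all $\hat p$. The matrices $e_\pm e_\pm^\dagger$ span the Hermitian $3\times3$ matrices as $\hat p$ varies, so $c$ is unitary. If $\alpha>0$, equality in (\ref{D}) makes $c^\pm\hat p$ orthogonal to $c\,e_+$ and $c\,e_-$. Every real vector is then an eigenvector of $c^{-1}c^\pm$, and so $c^\pm=\alpha e^{i\theta_\pm}c$. For $m>0$, equality in (\ref{Q}) further requires $\theta_\pm=0$.

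The minimum is therefore (\ref{csl}) up to a color rotation and an overall phase. For $m=0$ the constant phases $\theta_\pm$ of the two equal helicity condensates are free as well. Every other state, in particular every non-spherical one, has a strictly higher free energy.

\section{The solutions in the ultra-relativistic limit}

For $m=0$ we have $Q=12l+9\tau$ and $T_c=e^{-9/2}T_0$. The conjecture of \cite{FHR3} follows from the last section. It also holds within each helicity channel separately. For $l\equiv0$ or $\tau\equiv0$ one has $\det\Gamma=0$, and (\ref{ineq}) gives ${\cal F}\ge2h(\bar\tau)+9\bar\tau$ or ${\cal F}\ge2h(\bar l)+12\bar l$. These are the free energies of the transverse and the longitudinal CSL states.

The transverse CSL state has $\alpha=0$ and obeys the BCS equation $h'(b^2)=-9/2$. By convexity, it is the absolute minimum if and only if $\partial_lE\ge0$ there. From (\ref{factor}) we have $\partial_lu_t=1/t+t/(t+\tau)^2$ at $l=0$, so that
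\begin{equation}
\partial_lE(0,b^2)=12+h'(0)+h'(b^2)+b^2h''(b^2)=\ln\frac T{T_c}+\frac72-\frac{\cal Y}2 .
\label{slope}
\end{equation}
Here ${\cal Y}=1-2\pi T\sum_{\nu>0}b^2(\nu^2+b^2)^{-3/2}$ is the Yosida function, which lies between 0 and 1 and vanishes exponentially for large $b/T$. The slope (\ref{slope}) can be negative only for $T<e^{-3}T_c$, where $b/T>30$. Up to an exponentially small correction, it changes sign at
\begin{equation}
T_2=e^{-7/2}\,T_c\simeq0.030\,T_c .
\end{equation}
Below $T_2$ the minimum has $\alpha>0$. The transition is continuous, because the minimum of $E$ is unique at every temperature. A transverse gap does not induce a longitudinal one, so the transverse state still solves the gap equation below $T_2$. Its ungapped modes, however, have a Cooper instability of their own in the longitudinal channel.

At $T=0$ the minimum can be found explicitly. We measure the gaps in units of the transverse CSL gap $e^{-9/2}\Delta_0$ and put $\delta_\pm=be^{\pm\zeta}$, so that $\alpha=\delta_+-\delta_-=2b\sinh\zeta$. Then (\ref{E}) becomes
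\begin{equation}
e^9E=3\alpha^2+\sum_{s=\alpha,\delta_+,\delta_-}s^2\Big(\ln s-\frac12\Big).
\end{equation}
Stationarity with respect to $\delta_\pm$ gives $\delta_+\ln\delta_+=-\delta_-\ln\delta_-=-\alpha(\ln\alpha+3)$. These equations are equivalent to
\begin{equation}
\ln b=-\zeta\tanh\zeta,\qquad\ln(2\sinh\zeta)-\zeta\tanh\zeta+\frac\zeta{\sinh2\zeta}+3=0 .
\end{equation}
The second one reads $\ln2\zeta+\frac72-\frac76\zeta^2+O(\zeta^4)=0$ and has the root $\zeta\simeq\frac12e^{-7/2}\simeq0.0151$. This stationary point lies in the region $l<\tau/2$, so it is the minimum. We find
\begin{equation}
\delta_+\simeq1.015,\qquad\delta_-\simeq0.985,\qquad\alpha\simeq0.0302,
\end{equation}
\begin{equation}
{\cal F}_{\rm CSL}=-e^{-9}(\alpha^2+b^2)\simeq-e^{-9}\Big(1+\frac12e^{-7}\Big),
\end{equation}
to be compared with $-e^{-9}$ for the transverse state.

We close with the state studied in \cite{FHR3}, the two-color longitudinal gap $\Delta_0e^{i\varphi}f(x)$ at $T=0$, where $f$ is real and now $x=\cos\theta$. Its free energy is \cite{FHR3}
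\begin{equation}
{\cal F}[f]=\int_{-1}^1dx\,f^2\Big(\ln|f|-\frac12\Big)+\frac32\int_{-1}^1dx\int_{-1}^1dx'\,\frac{f^2(x)-2{\cal I}f(x)f(x')+f^2(x')}{|x-x'|},
\label{M1}
\end{equation}
with ${\cal I}=(1-xx'-|x-x'|)/\sqrt{(1-x^2)(1-x'^2)}\ge0$. The second term is $\int dx\,fKf$, and $K$ has the eigenvalues $6$ and $11$ on $P_1^1$ and $P_3^1$. The positive function
\begin{equation}
w=\sqrt{1-x^2}\,(1+z),\qquad z=\varepsilon q,\qquad q=5x^2-1,\qquad\varepsilon=3/100,
\end{equation}
therefore satisfies $Kw=Vw$ with $V=6+5z/(1+z)$.

For a lower bound we follow Barta's method \cite{Barta}. The inequality
\begin{equation}
2f(x)f(x')\le f^2(x)\frac{w(x')}{w(x)}+f^2(x')\frac{w(x)}{w(x')}
\end{equation}
shows that the second term of (\ref{M1}) is at least $\int dx\,Vf^2$. Minimizing over $f$ at each $x$ then gives
\begin{equation}
{\cal F}[f]\ge-e^{-12}\int_0^1dx\,e^{-10z/(1+z)} .
\end{equation}
The integrand has a positive fourth derivative with respect to $x^2$. It thus lies below the cubic in $x^2$ that matches it at $0$ and $1$ and is tangent to it at $3/7$. The five point Lobatto rule integrates this cubic exactly, so the integral is at most
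\begin{equation}
\frac{16}{45}e^{30/97}+\frac{49}{90}e^{-60/181}+\frac1{10}e^{-15/14}<0.9096 .
\end{equation}

For an upper bound we take $f=\frac12e^{5/6-6}w$. Let a bar denote the average with weight $\frac34(1-x^2)$, and put $X=\frac56+\ln(\frac12\sqrt{1-x^2})$. Then
\begin{equation}
{\cal F}=\tfrac13e^{5/3-12}\;\overline{(1+z)^2\big[X+\ln(1+z)-\tfrac12\big]+5z^2}.
\end{equation}
Elementary integration gives $\overline X=\overline q=0$, $\overline{q^2}=8/7$, $\overline{q^3}=32/21$, $\overline{qX}=-1/5$ and $\overline{q^2X}=-82/245$. Taylor's theorem gives $(1+z)^2[\ln(1+z)-\frac12]\le-\frac12+z^2+\frac13z^3$. Hence
\begin{equation}
{\cal F}\le\tfrac13e^{5/3-12}\Big(-\frac12-\frac25\varepsilon+\frac{1598}{245}\varepsilon^2+\frac{32}{63}\varepsilon^3\Big)<-0.8932\,e^{-12}.
\label{upper}
\end{equation}
With all partial waves included, we conclude that
\begin{equation}
-5.59\times10^{-6}<\inf_f{\cal F}[f]<-5.48\times10^{-6}.
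\label{enclosure}
\end{equation}
The pure $p$-wave value, obtained at $\varepsilon=0$, is $-\frac16e^{5/3-12}\simeq-5.422\times10^{-6}$. Its ratio to the longitudinal CSL value $-e^{-12}$ is the factor $0.88$ familiar from ${}^3$He. Mixing thus increases the condensation energy by between 1.2 and 3.1 percent. The relative gain of 1.9 percent reported in \cite{FHR3} is in this range. The absolute values given there, $-5.863\times10^{-6}$ without mixing and $-5.977\times10^{-6}$ with it, are excluded by (\ref{enclosure}).

\section{Concluding remarks}

We have found the absolute minimum of the weak coupling free energy of a single flavor CSC. The determinant inequality (\ref{ineq}) holds for any antitriplet gap matrix, and reduces the problem to a convex function of two variables. The minimum is the CSL state (\ref{csl}) for all quark masses $m<\mu$ and all $T<T_c$, and by (\ref{main}) any weight in higher partial waves raises the free energy at least in proportion to that weight.

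For massless quarks the longitudinal condensate lowers the ground state energy by only 0.05 percent, but it changes the spectrum qualitatively. The ungapped modes of the transverse CSL state, whose Berry monopole charges were found in \cite{SY}, exist only between $T_2$ and $T_c$. At $T=0$ they have a gap of three percent of the main one, so the quasiparticle specific heat is exponentially small well below $T_2$.

These statements concern the functional (\ref{F}), that is, homogeneous pairing in zero magnetic field to the subleading order in $g$. Higher orders will shift the numbers and may lift part of the degeneracy in $\theta_\pm$. A magnetic field can still favor the non-spherical states \cite{WHR}.

\end{document}
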